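\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\wT}{\mathbin{\check{\otimes}}}
\newcommand{\bT}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\CAP}{\mathcal{CAP}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{exs}{Examples}
\title{Bohr's approximation theorem \\ for completely almost periodic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

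\begin{abstract}
Let $(M,\Gamma)$ be a Kac algebra that is finite or co-commutative. This covers $L^\infty(G)$ and $\VN(G)$ for every locally compact group $G$, as well as all compact and all discrete Kac algebras. We prove that the $C^\ast$-algebra $\CAP(M_\ast)$ of completely almost periodic functionals has a unique invariant mean and satisfies Parseval's identity. We also prove that $x \in M$ belongs to the quantum Bohr compactification if and only if $\Gamma x \in \CAP(M_\ast) \wT \CAP(M_\ast)$. Neither amenability nor injectivity is assumed. The last condition cannot be weakened to $x \in \CAP(M_\ast)$. For compact $G$, we show that the Haar projection is completely almost periodic if and only if, for some $c$, the group has at most $e^{cN^2}$ irreducible representations of each dimension $N$. This yields a compact connected group for which $\CAP(\hat G)$ is strictly larger than the $C^\ast$-algebra generated by the translations.
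\end{abstract}

{\small\noindent\textit{Keywords}: Bohr compactification; completely almost periodic functional; invariant mean; Kac algebra; quantum expander.

\noindent 2020 \textit{Mathematics Subject Classification}: Primary 43A60; Secondary 22D25, 43A07, 43A30, 46L07, 46L67.}

\section*{Introduction}

Three theorems form the core of Bohr's and von Neumann's theory of almost periodic functions on a locally compact group $G$. Such a function has a mean value, it satisfies Parseval's identity, and it is a uniform limit of linear combinations of coefficients of finite-dimensional unitary representations. By the last theorem, a compactness condition that mentions no representations singles out the continuous functions on a compact group, the Bohr compactification of $G$.

Both sides of this equivalence have a meaning for a Hopf--von Neumann algebra $(M,\Gamma)$. Let $\PP(M)$ be the span of the coefficients of its finite-dimensional unitary corepresentations. For a Kac algebra, the norm closure of $\PP(M)$ is So{\l}tan's quantum Bohr compactification, realized inside $M$ (\cite{Sol}, \cite{Daw}). For the group von Neumann algebra $\VN(G)$, it is the $C^\ast$-algebra $C^\ast_\delta(G)$ generated by the left translations. On the other side stands the space $\AP(M_\ast)$ of those $x \in M$ for which $M_\ast \ni f \mapsto (f \otimes \id)(\Gamma x)$ is compact. For $M = \VN(G)$, it is denoted by $\AP(\hat G)$ and goes back to Dunkl and Ramirez (\cite{DR}). The two sides do not match: Chou and Rindler found compact groups with $\AP(\hat G) \neq C^\ast_\delta(G)$ (\cite{Chou}, \cite{Rin}).

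Runde proposed to replace compactness by its operator space version (\cite{Run1}). He showed that the resulting space $\CAP(M_\ast)$ of \emph{completely almost periodic} functionals is a $C^\ast$-algebra if $M$ is injective. In \cite{Run2}, he showed under the same hypothesis that the weakly almost periodic functionals form a bimodule over it, and he asked whether $\CAP(M_\ast)$ is always a $C^\ast$-algebra. Whether the new notion restores Bohr's theorem was studied by Daws (\cite{Daw}). He recovered $C^\ast_\delta(G)$ for [SIN]-groups, but only from a stronger condition, which involves three tensor factors instead of two. Choi announced that $\CAP(\hat G)$ is always an algebra and that, for discrete $G$, it is the invariant part of the uniform Roe algebra (\cite{Choi}). To our knowledge, the equality $\CAP(\hat G) = C^\ast_\delta(G)$ has remained undecided even for compact $G$.

In this paper, we determine which of the three classical theorems survive. \emph{If $(M,\Gamma)$ is a Kac algebra that is finite or co-commutative, then $\CAP(M_\ast)$ has a unique invariant mean, Parseval's identity holds in it, and
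\[
  \overline{\PP(M)} = \{ x \in M : \Gamma x \in \CAP(M_\ast) \wT \CAP(M_\ast) \}
\]}%
(Theorem \ref{main}). Here, $\wT$ is the spatial $C^\ast$-tensor product. Thus compactness alone describes the quantum Bohr compactification, provided that it is imposed twice. The result applies to $\VN(G)$ for every locally compact group $G$, and to discrete Kac algebras that are not amenable. For the latter, even the existence of the mean appears to be new. We also prove Daws' three-factor criterion for all amenable groups (Theorem \ref{three}).

Imposing compactness once is not enough. \emph{For compact $G$, the Haar projection lies in $\CAP(\hat G)$ if and only if the number of irreducible representations of dimension $N$ is at most $e^{cN^2}$ for some $c$} (Theorem \ref{growth}). It follows that $\CAP(\hat G) \neq C^\ast_\delta(G)$ for certain compact connected groups and certain profinite groups (Corollary \ref{counter}). So the uniform approximation theorem fails for $\CAP(M_\ast)$ itself, even if $M$ is a product of matrix algebras.

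The positive results rest on completely positive left inverses of $\Gamma$, a device that Daws used for [SIN]-groups. We combine it with a variance estimate of the kind used in Woronowicz's construction of the Haar state (\cite{Wor}) and with the Peter--Weyl averaging argument. Invariant means and decompositions for coefficients of unitary corepresentations were obtained by Das and Daws (\cite{DD}); for recent work on means on weakly almost periodic functionals, see \cite{FEK}. The negative result uses quantum expanders and is close in spirit to Pisier's work on representation growth (\cite{Pis}).

\section{Completely compact maps and their slices}

We follow \cite{ER} for operator spaces. The algebraic and the von Neumann algebra tensor products are denoted by $\otimes$ and $\bT$, and ``u.c.p.'' stands for ``unital and completely positive''.

A completely bounded map $T \colon E \to F$ is \emph{completely compact} if, for each $\epsilon > 0$, there is a finite-dimensional subspace $Y \subset F$ with $\| Q_Y T \|_\cb < \epsilon$, where $Q_Y \colon F \to F/Y$ is the quotient map. This property is preserved under composition with completely bounded maps on either side (\cite[Section 1]{Run1}).

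\begin{proposition} \label{cc}
Let $M \subset \B(H)$ and $N$ be von Neumann algebras, and let $t \in M \bT N$. Then $T \colon M_\ast \to N$, $f \mapsto (f \otimes \id)(t)$, is completely compact if and only if $t \in \B(H) \wT N$.
\end{proposition}
\begin{proof}
Let $Y \subset N$ be finite-dimensional, with pre-annihilator $Y_\perp \subset N_\ast$. Then $N/Y = (Y_\perp)^\ast$, so $\| Q_Y T \|_\cb$ is the $\cb$-norm of
\[
  Y_\perp \to M \subset \B(H), \qquad g \mapsto (\id \otimes g)(t).
\]
By Wittstock's theorem, this is the least $\cb$-norm of an extension $N_\ast \to \B(H)$. The extensions correspond isometrically to the elements $t' \in \B(H) \bT N$ with $t - t' \in \B(H) \otimes Y$. Hence $\| Q_Y T \|_\cb$ is the distance from $t$ to $\B(H) \otimes Y$.
\end{proof}

Let $(M,\Gamma)$ be a Hopf--von Neumann algebra acting on $H$. For $f,g \in M_\ast$ and $x \in M$, put
\[
  f \ast g := (f \otimes g) \circ \Gamma, \qquad L_f x := (f \otimes \id)(\Gamma x), \qquad R_f x := (\id \otimes f)(\Gamma x).
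\]
By definition, $x \in \CAP(M_\ast)$ if both $f \mapsto L_f x$ and $f \mapsto R_f x$ are completely compact, and $x \in \WAP(M_\ast)$ if they are weakly compact. From now on, we abbreviate $\CAP(M_\ast)$ by $\A$.

The following corollary removes injectivity from the results of \cite{Run1} and \cite{Run2} quoted above. For $\VN(G)$, the fact that $\A$ is an algebra was announced in \cite{Choi}.

\begin{corollary} \label{alg}
For every Hopf--von Neumann algebra,
\[
  \A = \{ x \in M : \Gamma x \in (\B(H) \wT M) \cap (M \wT \B(H)) \}.
\]
In particular, $\A$ is a unital $C^\ast$-algebra, and $\WAP(M_\ast)$ is a bimodule over $\A$.
\end{corollary}
\begin{proof}
Only the last claim needs an argument. The elements $s \in \B(H) \bT M$ for which $\B(H)_\ast \ni f \mapsto (f \otimes \id)(s)$ is weakly compact form a closed subspace. It is stable under multiplication by elementary tensors, and it contains $\Gamma y$ precisely when $y \in \WAP(M_\ast)$.
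\end{proof}

If $M$ is injective, a conditional expectation of $\B(H)$ onto $M$ reduces this description to Runde's: $x \in \A$ if and only if $\Gamma x \in M \wT M$.

We shall also need to slice with functionals that are not normal. Given $\phi \in \A^\ast$, extend it to $\B(H)$, and define $L_\phi x$ and $R_\phi x$ for $x \in \A$ by the slice maps of $\B(H) \wT M$ and $M \wT \B(H)$, respectively.

\begin{lemma} \label{slices}
Let $x \in \A$ and $\phi, \psi \in \A^\ast$. Then $L_\phi x$ and $R_\phi x$ lie in $\A$ and do not depend on the extension of $\phi$. On bounded sets, they are weak$^\ast$-to-norm continuous functions of $\phi$. Moreover,
\[
  \psi(L_\phi x) = \phi(R_\psi x) \qquad\text{and}\qquad L_\phi R_\psi x = R_\psi L_\phi x .
\]
\end{lemma}
\begin{proof}
For $f,g \in M_\ast$, we have $L_g L_f x = L_{f \ast g} x$ and $R_g L_f x = L_f R_g x$. Both are completely compact in $g$, so $L_f x \in \A$. Likewise, $R_f x \in \A$. The formula $\langle L_\phi x, g \rangle = \phi(R_g x)$ now shows that the extension is irrelevant.

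Approximating $\Gamma x$ by finite sums of elementary tensors, we obtain the continuity on bounded subsets of $\B(H)^\ast$. Weak$^\ast$ compactness of balls then gives it on bounded subsets of $\A^\ast$. The remaining claims hold for normal functionals and follow in general by continuity.
\end{proof}

\section{Invariant means}

Let $(M,\Gamma)$ be a Kac algebra in standard form on $H$. A \emph{corepresentation} on a Hilbert space $K$ is an element $U \in M \bT \B(K)$ with $(\Gamma \otimes \id)(U) = U_{13} U_{23}$. Its matrix with respect to an orthonormal basis satisfies $\Gamma u_{ij} = \sum_k u_{ik} \otimes u_{kj}$. We use four facts. The first three are standard (\cite{ES}, \cite{KV}), and the fourth is from \cite{BDS}.
\begin{enumerate}[(K1)]
\item There is an involutive $^\ast$-anti-automorphism $\kappa$ of $\B(H)$ that preserves $M$ and satisfies $\Gamma \circ \kappa = \Sigma \circ (\kappa \otimes \kappa) \circ \Gamma$ on $M$, where $\Sigma$ is the flip.
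\item There is a unitary corepresentation $W$ on $H$ with $\Gamma x = W^\ast (1 \otimes x) W$ for $x \in M$. Its entries span a weak$^\ast$ dense subspace of $M$.
\item Every unitary corepresentation satisfies $\kappa(u_{ij}) = u_{ji}^\ast$.
\item Every isometric corepresentation is unitary.
\end{enumerate}
For a unitary corepresentation, the identity $U_{13}^\ast (\Gamma \otimes \id)(U) = U_{23}$ reads
\begin{equation} \label{undo}
  \sum_k (u_{ki}^\ast \otimes 1) \Gamma u_{kj} = 1 \otimes u_{ij} ,
\end{equation}
where the sum is weak$^\ast$ convergent. If $(v_{ij})$ is a finite-dimensional unitary corepresentation, then so is $(v_{ij}^\ast)$: apply $\kappa$ to the unitarity relations. Clearly, $\PP(M) \subset \A$.

An \emph{invariant mean} on $\A$ is a state $h$ with $L_h x = R_h x = h(x) 1$ for all $x \in \A$. Our main theorem is the following.

\begin{theorem} \label{main}
Let $(M,\Gamma)$ be a Kac algebra such that $M$ is a finite von Neumann algebra or $\Gamma$ is co-commutative. Then:
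\begin{enumerate}[\rm (i)]
\item $\CAP(M_\ast)$ has a unique invariant mean $h$;
\item for every $x \in \CAP(M_\ast)$ and $\epsilon > 0$, there is $y \in \PP(M)$ with $h((x-y)^\ast(x-y)) < \epsilon$;
\item $x \in M$ lies in the norm closure of $\PP(M)$ if and only if $\Gamma x \in \CAP(M_\ast) \wT \CAP(M_\ast)$.
\end{enumerate}
\end{theorem}

\begin{exs}
\begin{enumerate}
\item The co-commutative Kac algebras are the algebras $\VN(G)$, with $G$ an arbitrary locally compact group.
\item The algebras $L^\infty(G)$ are finite. Here $\A = \AP(G)$ and $\Gamma \A \subset \A \wT \A$, so Theorem \ref{main} consists of the three classical theorems.
\item Compact and discrete Kac algebras are finite. The former have a tracial Haar state, and the latter are products of matrix algebras.
\end{enumerate}
\end{exs}

In this section, we prove (i). Along the way, we construct a u.c.p.\ map $\mu \colon M \bT M \to \B(H)$ such that
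\begin{equation} \label{mu}
  \mu \circ \Gamma = \id, \qquad \mu(a \otimes 1) \in \mathbb{C} 1, \qquad \mu(1 \otimes a) = h(a) 1 \qquad (a \in \A).
\end{equation}
For $L^\infty(G)$, one should think of $\mu(t)(g)$ as a mean of $s \mapsto t(s^{-1}, sg)$.

Two properties of a u.c.p.\ map $\mu$ with $\mu \circ \Gamma = \id$ will be used repeatedly. First, $\Gamma M$ lies in its multiplicative domain, so $\mu(t \, \Gamma x) = \mu(t) x$. Second, the Schwarz inequality gives
\begin{equation} \label{schwarz}
  \| \mu(a \otimes b) \| \leq \| a \| \, \| \mu(1 \otimes b^\ast b) \|^{1/2}, \qquad
  \| \mu(a \otimes b) \| \leq \| b \| \, \| \mu(a^\ast a \otimes 1) \|^{1/2}.
\end{equation}

\begin{lemma} \label{unique}
Let $(M,\Gamma)$ be a Kac algebra, and let $h$ be a state of $\A$ with $L_h x = h(x) 1$ for all $x \in \A$. Then $h$ is an invariant mean, and there is no other.
\end{lemma}
\begin{proof}
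By (K1) and Corollary \ref{alg}, $\kappa(\A) = \A$, and $h' := h \circ \kappa$ satisfies $R_{h'} x = h'(x) 1$. For any state $h'$ with this last property, Lemma \ref{slices} gives $h(x) = h'(L_h x) = h(R_{h'} x) = h'(x)$.
\end{proof}

We begin with the co-commutative case. Let $\lambda$ be the left regular representation on $H = L^2(G)$. We identify $f \in A(G) = \VN(G)_\ast$ with the function $g \mapsto \langle \lambda(g), f \rangle$ and write $f \cdot x$ for $L_f x = R_f x$.

\begin{proposition} \label{cocomm}
For $M = \VN(G)$, there are an invariant mean $h$ on $\A$ and a u.c.p.\ map $\mu$ satisfying {\rm (\ref{mu})}.
\end{proposition}
\begin{proof}
For each compact neighborhood $O$ of the identity $e$, choose a unit vector $\xi_O \in H$ that vanishes off $O$. Define an isometry $V_O \colon H \to H \otimes_2 H = L^2(G \times G)$ by
\[
  (V_O \eta)(r,t) := \xi_O(t^{-1} r) \eta(t).
\]
Then $V_O \lambda(g) = (\lambda(g) \otimes \lambda(g)) V_O$, so $\mu_O := V_O^\ast (\cdot) V_O$ satisfies $\mu_O \circ \Gamma = \id$. Let $\mu$ be a point-weak$^\ast$ cluster point of $(\mu_O)$ as $O$ shrinks to $e$.

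Fix a unit vector $\eta \in C_c(G)$. Let $f_O$ be either of the normal states
\[
  x \mapsto \langle \mu_O(x \otimes 1) \eta, \eta \rangle, \qquad x \mapsto \langle \mu_O(1 \otimes x) \eta, \eta \rangle .
\]
As a function on $G$, it vanishes outside the union of the sets $t O O^{-1} t^{-1}$ with $t \in \operatorname{supp} \eta$, and these unions shrink to $e$. Since $\{ e \}$ is a set of synthesis (\cite{Eym}), each $f \in A(G)$ is a norm limit of functions that are equal to $f(e)$ near $e$. Hence $\| f f_O - f(e) f_O \| \to 0$. Consequently, both states $m = \langle \mu(\cdot \otimes 1) \eta, \eta \rangle$ and $m = \langle \mu(1 \otimes \cdot) \eta, \eta \rangle$ satisfy
\begin{equation} \label{tim}
  m(f \cdot x) = f(e) m(x) \qquad (f \in A(G), \ x \in \VN(G)).
\end{equation}
By Lemma \ref{unique}, they restrict to the same invariant mean $h$ on $\A$, whatever $\eta$ is. Thus $\mu(a \otimes 1) = \mu(1 \otimes a) = h(a) 1$ for $a \in \A$.
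\end{proof}

In the finite case, there need not be an invariant mean on $M$ for us to restrict. Traces take its place. Note that the normal tracial states are closed under $\ast$ and under composition with $\kappa$.

\begin{lemma} \label{mutau}
Let $\tau$ be a normal tracial state of a Kac algebra $(M,\Gamma)$. Then there is a normal u.c.p.\ map $\mu_\tau \colon M \bT \B(H) \to \B(H)$ with $\mu_\tau \circ \Gamma = \id$ and
\[
  \mu_\tau(a \otimes b) = (\tau \otimes \id)((\kappa(a) \otimes 1) \Gamma b) \qquad (a,b \in M).
\]
\end{lemma}
\begin{proof}
Let $(\pi,\xi)$ be the GNS representation of $\tau$. Since $\tau$ is a trace, $\pi'(a) \pi(y) \xi := \pi(y \kappa(a)) \xi$ defines a normal $^\ast$-representation $\pi'$ of $M$ that commutes with $\pi$. Put
\[
  V \eta := (\pi \otimes \id)(W)(\xi \otimes \eta) \qquad\text{and}\qquad \mu_\tau(t) := V^\ast (\pi' \otimes \id)(t) V.
\]
As $\pi'(a) \otimes 1$ commutes with $(\pi \otimes \id)(W)$, the formula for $\mu_\tau(a \otimes b)$ follows from (K2). For the entries of $W$, normality, (K3), and (\ref{undo}) give
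\[
  \mu_\tau(\Gamma w_{ij}) = \sum_k \mu_\tau(w_{ik} \otimes w_{kj}) = \sum_k (\tau \otimes \id)((w_{ki}^\ast \otimes 1) \Gamma w_{kj}) = w_{ij}.
\]
These entries span a weak$^\ast$ dense subspace of $M$.
\end{proof}

The next lemma is a Liouville theorem for completely almost periodic elements. It takes the place of a fixed point theorem.

\begin{lemma} \label{liouville}
Let $\tau$ be a normal tracial state, and let $x \in \A$ satisfy $L_\tau x = x$. Then $L_f x = x$ for every normal state $f$ with $f \leq C \tau$ for some $C > 0$.
\end{lemma}
\begin{proof}
Let $\epsilon > 0$. Choose finitely many $a_i \in M$ and $b_i \in \B(H)$ with $\| \Gamma x - \sum_i a_i \otimes b_i \| \leq \epsilon$. By co-associativity, $\Gamma \circ L_g = (L_g \otimes \id) \circ \Gamma$ for all $g \in M_\ast$. Hence $\Gamma x$ is fixed by $P_n \otimes \id$, where $P_n := \frac{1}{n} \sum_{k=1}^n L_\tau^k$. Replacing the tuple $(a_i)_i$ by a weak$^\ast$ cluster point of the tuples $(P_n a_i)_i$, we may suppose that $L_\tau a_i = a_i$ for all $i$.

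Put $z_i := L_f a_i - a_i$. Applying $(L_f - \id) \otimes \id$, we obtain
\[
  \Big\| \Gamma(L_f x - x) - \sum_i z_i \otimes b_i \Big\| \leq 2 \epsilon .
\]
Now apply $\mu_\sigma$ with $\sigma := \tau^{\ast n} \circ \kappa$. Since $\mu_\sigma(a \otimes 1) = \tau^{\ast n}(a) 1$, the second inequality in (\ref{schwarz}) yields
\begin{equation} \label{key}
  \| L_f x - x \| \leq 2 \epsilon + \sum_i \| b_i \| \, \tau^{\ast n}(z_i^\ast z_i)^{1/2} \qquad (n \geq 1).
\end{equation}

Put $d_i := \Gamma a_i - 1 \otimes a_i$. Then $z_i = (f \otimes \id)(d_i)$, and since $L_\tau a_i = a_i$,
\[
  z_i^\ast z_i \leq (f \otimes \id)(d_i^\ast d_i) \leq C (\tau \otimes \id)(d_i^\ast d_i) = C \big( L_\tau(a_i^\ast a_i) - a_i^\ast a_i \big).
\]
Because $\tau^{\ast n} \circ L_\tau = \tau^{\ast (n+1)}$, a telescoping sum shows that $\sum_n \tau^{\ast n}(z_i^\ast z_i) \leq C \| a_i \|^2$. Letting $n \to \infty$ in (\ref{key}), we conclude that $\| L_f x - x \| \leq 2 \epsilon$.
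\end{proof}

\begin{proposition} \label{finite}
If $(M,\Gamma)$ is a Kac algebra with $M$ finite, there are an invariant mean $h$ on $\A$ and a u.c.p.\ map $\mu$ satisfying {\rm (\ref{mu})}.
\end{proposition}
\begin{proof}
Let $\mathcal{S}$ be the weak$^\ast$ closure in $\A^\ast$ of the normal tracial states. For a normal tracial state $\tau$, let $\mathcal{S}_\tau$ consist of those $\phi \in \mathcal{S}$ with $L_f L_\phi x = L_\phi x$ for all $x \in \A$ and all normal states $f$ dominated by a multiple of $\tau$. This set is closed by Lemma \ref{slices}.

If $\phi$ is a cluster point of $\frac{1}{n} \sum_{k=1}^n \tau^{\ast k}$, then $L_\phi x$ lies in $\A$ and is fixed by $L_\tau$. Thus $\phi \in \mathcal{S}_\tau$ by Lemma \ref{liouville}. Also, $\mathcal{S}_{(\tau + \tau')/2} \subset \mathcal{S}_\tau \cap \mathcal{S}_{\tau'}$. By compactness, some $\phi$ belongs to every $\mathcal{S}_\tau$.

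As $M$ is finite, the normal states dominated by multiples of normal traces are norm dense among all normal states. For $x \in \A$ and $y := L_\phi x$, we therefore have $\Gamma y = 1 \otimes y$. By (K1), $\Gamma \kappa(y) = \kappa(y) \otimes 1$, and applying any $\mu_\tau$ shows that $\kappa(y)$ is a scalar. So there is a state $h$ of $\A$ with $L_\phi x = h(x) 1$. For $g \in M_\ast$,
\[
  h(R_g x) 1 = L_\phi R_g x = R_g L_\phi x = g(1) h(x) 1 .
\]
This means that $L_h x = h(x) 1$, so $h$ is an invariant mean by Lemma \ref{unique}.

Finally, let $(\tau_\alpha)$ be a net of normal tracial states converging to $\phi$ on $\A$, and let $\mu$ be a point-weak$^\ast$ cluster point of $(\mu_{\tau_\alpha})$. Then $\mu \circ \Gamma = \id$, each $\mu(a \otimes 1)$ is a scalar, and $\mu(1 \otimes a) = L_\phi a = h(a) 1$ for $a \in \A$.
\end{proof}

\section{Parseval's identity and uniform approximation}

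Part (ii) of Theorem \ref{main} requires only the existence of the mean. In particular, it holds for every amenable Kac algebra.

\begin{proposition} \label{parseval}
Let $(M,\Gamma)$ be a Kac algebra such that $\A$ has an invariant mean $h$. Let $K$ be the GNS space of $h$, with canonical map $\Lambda \colon \A \to K$. Then $\Lambda \PP(M)$ is dense in $K$.
\end{proposition}
\begin{proof}
For $w \in K$, define $\phi_w \in \A^\ast$ by $\phi_w(a) := \langle \Lambda a, w \rangle$. We first construct a corepresentation on $K$, then decompose it, and finally identify its summands.

\emph{Step 1.} Let $(e_i)$ be an orthonormal basis of $K$. We claim that
\begin{equation} \label{column}
  \sum_i (L_{\phi_{e_i}} a)^\ast (L_{\phi_{e_i}} b) = h(a^\ast b) 1 \qquad (a,b \in \A),
\end{equation}
with convergence in norm. Extend $h$ to a state $\tilde h$ of $\B(H)$. Its GNS space contains $K$, so we can extend $(e_i)$ to a basis $(\tilde e_i)$ of that space, with associated functionals $\tilde\phi_i \in \B(H)^\ast$. For $s,t \in \B(H) \otimes M$,
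\[
  \sum_i (\tilde\phi_i \otimes \id)(s)^\ast \, (\tilde\phi_i \otimes \id)(t) = (\tilde h \otimes \id)(s^\ast t)
\]
in norm. Thus $t \mapsto ((\tilde\phi_i \otimes \id)(t))_i$ is a contraction into the Hilbert $C^\ast$-module of columns over $M$, and the identity extends to $\B(H) \wT M$. Take $s = \Gamma a$ and $t = \Gamma b$. The functionals belonging to the added basis vectors vanish on $\A$, so they contribute nothing by Lemma \ref{slices}. This proves (\ref{column}).

It follows that
\[
  U(\eta \otimes \Lambda a) := \sum_i (L_{\phi_{e_i}} a) \eta \otimes e_i
\]
defines an isometry of $H \otimes_2 K$. It commutes with $M' \otimes 1$ and hence lies in $M \bT \B(K)$. We have $(f \otimes \id)(U) \Lambda a = \Lambda R_f a$ and $R_f R_g = R_{f \ast g}$, so $U$ is a corepresentation. By (K4), it is unitary. Since $\Lambda \A$ is dense in $K$, all entries $u_{ij}$ of $U$ lie in $\A$, and $\sum_i u_{ij}^\ast u_{ij} = 1$ converges in norm. This is true for every choice of basis.

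\emph{Step 2.} Call a closed subspace of $K$ reducing if $U$ commutes with $1 \otimes P$, where $P$ is the projection onto it. Let $K' \neq 0$ be reducing, and let $(u_{ij})$ now be the matrix of $U$ with respect to a basis of $K'$. Fix an index $j_0$, and put $c_i := u_{i j_0}$. The matrix $D_{kl} := h(c_l^\ast c_k)$ is positive with trace $\sum_k h(c_k^\ast c_k) = 1$, so it defines a non-zero compact operator $D$ on $K'$.

The series $\Gamma c_i = \sum_k u_{ik} \otimes c_k$ converges in norm, because the rows of $U$ are bounded and $\sum_k c_k^\ast c_k$ converges in norm. Invariance of $h$ therefore gives
\[
  D_{ij} 1 = R_h(c_j^\ast c_i) = \sum_{k,l} D_{kl} \, u_{jl}^\ast u_{ik} .
\]
Applying $\kappa$ and using (K3), we get $D_{ij} 1 = \sum_{k,l} u_{ki}^\ast D_{kl} u_{lj}$. In other words, $1 \otimes D = U^\ast (1 \otimes D) U$ on $H \otimes_2 K'$. So $1 \otimes D$ commutes with $U$, and an eigenspace of $D$ for a non-zero eigenvalue is a finite-dimensional reducing subspace. By Zorn's lemma, $K$ is an orthogonal sum of such subspaces.

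\emph{Step 3.} Let $e_1, \ldots, e_n$ be an orthonormal basis of a finite-dimensional reducing subspace, and let $(v_{ij})$ be the corresponding matrix of $U$. Put $\phi_i := \phi_{e_i}$, and extend $\phi_i$ and $h$ to $\B(H)$. For $a \in \A$, we have $L_{\phi_i} a = \sum_k \phi_k(a) v_{ik}$. We use the unitarity of $(v_{ij})$, then (\ref{undo}) for $(v_{ij}^\ast)$, and then the invariance of $h$:
\begin{align*}
  \phi_j(a) & = \sum_i h(v_{ij}^\ast L_{\phi_i} a) = \sum_i (\phi_i \otimes h)((1 \otimes v_{ij}^\ast) \Gamma a) \\
  & = \sum_{i,k} (\phi_i \otimes h)((v_{ki} \otimes 1) \Gamma(v_{kj}^\ast a)) = \sum_{i,k} \phi_i(v_{ki}) \langle \Lambda a, \Lambda v_{kj} \rangle .
\end{align*}
Hence $e_j$ is a linear combination of the vectors $\Lambda v_{kj}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Propositions \ref{cocomm} and \ref{finite} and Lemma \ref{unique}. Part (ii) is Proposition \ref{parseval}. The ``only if'' part of (iii) is clear.

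Suppose that $\Gamma x \in \A \wT \A$, and let $\mu$ be as in (\ref{mu}). Since $x = \mu(\Gamma x)$, it suffices to show that $\mu(a \otimes b) \in \overline{\PP(M)}$ for $a,b \in \A$. By (\ref{mu}) and (\ref{schwarz}), we have $\| \mu(a \otimes b) \| \leq \| a \| \, h(b^\ast b)^{1/2}$. By (ii), we may thus suppose that $b = v_{ij}$ is an entry of a finite-dimensional unitary corepresentation. Then (\ref{undo}) gives
\[
  \mu(a \otimes v_{ij}) = \sum_k \mu((a v_{ki}^\ast \otimes 1) \Gamma v_{kj}) = \sum_k \mu(a v_{ki}^\ast \otimes 1) v_{kj} .
\]
The factors $\mu(a v_{ki}^\ast \otimes 1)$ are scalars, so this lies in $\PP(M)$.
\end{proof}

A consequence is that the quantum Bohr compactification is maximal not only among compact quantum groups inside $M$, but also among compact quantum semigroups.

\begin{corollary} \label{largest}
Let $(M,\Gamma)$ be as in Theorem {\rm \ref{main}}. Then $\overline{\PP(M)}$ is the largest closed subspace $B$ of $M$ with $\Gamma B \subset B \wT B$. In particular, $\CAP(M_\ast) = \overline{\PP(M)}$ if and only if $\Gamma$ maps $\CAP(M_\ast)$ into $\CAP(M_\ast) \wT \CAP(M_\ast)$.
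\end{corollary}
\begin{proof}
Any such $B$ is contained in $\A$ by Corollary \ref{alg}, so Theorem \ref{main}(iii) applies to its elements.
\end{proof}

\section{Applications to group von Neumann algebras}

Let $M = \VN(G)$. A finite-dimensional unitary corepresentation amounts to a $^\ast$-representation of the commutative algebra $A(G)$, so $\PP(M)$ is the span of $\lambda(G)$. By (\ref{tim}), $h(\lambda(g)) = 0$ for $g \neq e$. Theorem \ref{main} thus takes the following form.

\begin{corollary}
For every locally compact group $G$,
\[
  C^\ast_\delta(G) = \{ x \in \VN(G) : \Gamma x \in \CAP(\hat G) \wT \CAP(\hat G) \},
\]
and $h(x^\ast x) = \sum_{g \in G} | h(\lambda(g)^\ast x) |^2$ for all $x \in \CAP(\hat G)$.
\end{corollary}

For amenable groups, a weaker hypothesis suffices. Daws proved the corresponding statement for [SIN]-groups (\cite{Daw}).

\begin{theorem} \label{three}
Let $G$ be an amenable locally compact group, and let $M = \VN(G)$. Then $x \in M$ lies in $C^\ast_\delta(G)$ if and only if $(\id \otimes \Gamma)(\Gamma x) \in M \wT M \wT M$.
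\end{theorem}
\begin{proof}
Only the ``if'' part needs proof. We keep the notation from the proof of Proposition \ref{cocomm}. Since $V_O \varphi = (1 \otimes \varphi) V_O$ for $\varphi \in L^\infty(G)$, each $\mu_O(a \otimes 1)$ lies in $L^\infty(G)$. Hence
\begin{equation} \label{band}
  \mu_O(a \otimes \lambda(g)) = \mu_O(a \lambda(g)^\ast \otimes 1) \lambda(g) \in L^\infty(G) \lambda(g) \qquad (a \in M, \ g \in G),
\end{equation}
and the same is true of $\mu$.

Let $f = \langle \lambda(\cdot) \zeta_1, \zeta_2 \rangle \in A(G)$. Define $A_j \colon H \to L^2(G;H)$ by $(A_j \eta)(t) := \eta(t) \lambda(t)^{-1} \zeta_j$, and put $S_f(T) := A_2^\ast (T \otimes 1) A_1$ for $T \in \B(H)$. This map is normal and multiplies $L^\infty(G) \lambda(g)$ by $f(g)$. In particular, $S_f(b) = f \cdot b$ for $b \in M$. From (\ref{band}) and normality, we obtain
\[
  \mu(a \otimes f \cdot b) = S_f(\mu(a \otimes b)) \qquad (a,b \in M),
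\]
first for each $\mu_O$ and then in the limit.

Let $\eta \in C_c(G)$ and $F := V_O \eta$. As $O$ shrinks, the $L^2$-distance between the functions $F(r,t) \lambda(t)^{-1} \zeta_1$ and $F(r,t) \lambda(r)^{-1} \zeta_1$ tends to zero. The operator $(1 \otimes A_2^\ast)(1 \otimes b \otimes 1)$ maps the first function to $(1 \otimes f \cdot b) F$. It maps the second to $(r,s) \mapsto f(s r^{-1}) ((1 \otimes b) F)(r,s)$, which has norm at most $\| f \|_\infty \| b \| \| \eta \|$. Consequently,
\[
  \| \mu(a \otimes f \cdot b) \| \leq \| a \| \, \| b \| \, \| f \|_\infty .
\]

Averaging conjugation by right translations with an invariant mean on $G$ gives a conditional expectation $\mathcal{E} \colon \B(H) \to M$. It maps $L^\infty(G)$ to the scalars. It also commutes with $S_f$, because $S_f$ is normal and commutes with these conjugations. Put $\tilde\mu := \mathcal{E} \circ \mu$, so that $\tilde\mu \circ \Gamma = \id$.

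For $y := \tilde\mu(a \otimes b)$, we have $\| f \cdot y \| \leq \| a \| \| b \| \| f \|_\infty$. By Leptin's theorem, $A(G)$ has an approximate identity bounded by one, so $| \langle y, f \rangle | \leq \| a \| \| b \| \| f \|_\infty$. Thus $y = \lambda(\nu)$ for a bounded measure $\nu$.

Next, we claim that $\tilde\mu(a \otimes \lambda(\nu)) \in C^\ast_\delta(G)$ for every $a \in M$ and every bounded measure $\nu$. For discrete $\nu$, this follows from (\ref{band}). A state $m$ satisfying (\ref{tim}) has $m(\lambda(\nu)) = \nu(\{ e \})$, as one sees by taking for $f$ normal states with shrinking supports. If $\nu$ is continuous, then so is $\nu^\ast \ast \nu$. Hence $\mu(1 \otimes \lambda(\nu)^\ast \lambda(\nu)) = 0$, and $\mu(a \otimes \lambda(\nu)) = 0$ by (\ref{schwarz}). This proves the claim.

Finally, suppose that $t := (\id \otimes \Gamma)(\Gamma x) \in M \wT M \wT M$. Slicing the first factor shows that $(\id \otimes \tilde\mu)(t) = \Gamma x$. So $\Gamma x$ lies in the closed span of the tensors $a \otimes \lambda(\nu)$, and $x = \tilde\mu(\Gamma x) \in C^\ast_\delta(G)$.
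\end{proof}

We now show that two tensor factors are not enough. Let $G$ be compact. Write $p_G := \int_G \lambda(g) \, dg$ for the Haar projection and $r_N(G)$ for the number of classes of irreducible representations of dimension $N$. It is known that $p_G \in \AP(\hat G)$ if and only if all $r_N(G)$ are finite (\cite{Chou}), whereas $p_G \in C^\ast_\delta(G)$ is a spectral gap condition (\cite{CLR}). Complete almost periodicity lies between the two.

\begin{theorem} \label{growth}
For a compact group $G$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $p_G \in \CAP(\hat G)$;
\item $C^\ast(G) \subset \CAP(\hat G)$;
\item there is $c > 0$ such that $r_N(G) \leq e^{cN^2}$ for all $N \geq 1$.
\end{enumerate}
\end{theorem}

The proof uses two published results.
\begin{enumerate}[(a)]
\item Let $\theta_N$ be the $N$-dimensional irreducible representation of $\mathrm{SU}(2)$. There is a finitely supported probability measure $\nu$ on $\mathrm{SU}(2)$ with $q := \sup_{N \geq 2} \| \theta_N(\nu) \| < 1$ (see \cite{BG}).
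\item If $F \colon \mathrm{U}(N) \to \mathbb{R}$ has mean zero and is $\ell$-Lipschitz for the Hilbert--Schmidt norm, then $\{ F \geq t \}$ has Haar measure at most $e^{-N t^2 / (12 \ell^2)}$ for $t > 0$ (\cite{MM}).
\end{enumerate}
The implication (i) $\Rightarrow$ (iii) is a volume argument of the kind used for spectral gaps in \cite{HRV} and \cite{Pis}.

\begin{proof}[Proof of Theorem \ref{growth}]
Since $f \cdot p_G = \lambda(f)$ for $f \in A(G)$, (i) and (ii) are equivalent by Lemma \ref{slices}. As $M = \VN(G)$ is injective, (i) says that $\Gamma p_G \in M \wT M$.

Choose a matrix representative $\pi$, of dimension $d_\pi$, in each irreducible class. Identify the first factor of $M \bT M$ with $\prod_\pi M_{d_\pi}$ through these representatives, and the second factor through their complex conjugates. Then $\Gamma \lambda(g)$ has the blocks $\pi(g) \otimes \overline{\sigma(g)}$. Let $P_N$ be the projection onto $\Omega_N := N^{-1/2} \sum_i e_i \otimes e_i$. By Schur's lemma, the $(\pi,\sigma)$-block of $\Gamma p_G$ is $P_{d_\pi}$ if $\pi = \sigma$, and it is zero otherwise. With $\tr$ denoting the normalized trace,
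\begin{equation} \label{omega}
  \langle (a \otimes \bar b) \Omega_N, \Omega_N \rangle = \tr(a b^\ast) \qquad (a,b \in M_N).
\end{equation}

(i) $\Rightarrow$ (iii). Suppose that $\| \Gamma p_G - \sum_{i=1}^n a_i \otimes b_i \| \leq \frac{1}{4}$ with $\| b_i \| \leq 1$, and put $C := \sum_i \| a_i \|$. Let $\pi \neq \sigma$ both have dimension $N$. Comparing the blocks $(\pi,\pi)$ and $(\pi,\sigma)$ gives
\[
  \Big\| \sum_i a_{i,\pi} \otimes (b_{i,\pi} - b_{i,\sigma}) \Big\| \geq \frac{1}{2}.
\]
So the tuples $(b_{i,\pi})_i$ with $d_\pi = N$ are $\frac{1}{2C}$-separated in the unit ball of $M_N^n$, which has real dimension $2nN^2$. Comparing volumes, we find $r_N(G) \leq (1 + 4C)^{2nN^2}$.

(iii) $\Rightarrow$ (i). We first separate representations of different dimensions. With $\nu$ as in (a), the element $S$ with blocks
\[
  S_{\pi,\sigma} := \int \theta_{d_\pi}(g) \otimes \overline{\theta_{d_\sigma}(g)} \, d\nu(g)
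\]
lies in $M \otimes M$. Let $Q$ have the block $P_{d_\pi}$ if $d_\pi = d_\sigma$, and the block zero otherwise. Then $\| S^k - Q \| \leq q^k$, so $Q \in M \wT M$.

It remains to separate representations of the same dimension. Let $X_N \subset \mathrm{U}(N)$ be maximal subject to the condition that $\operatorname{Re} \tr(w w'^\ast) \leq \frac{1}{2}$ for distinct $w, w' \in X_N$. The sets $\{ z : \operatorname{Re} \tr(z w^\ast) > \frac{1}{2} \}$ with $w \in X_N$ cover $\mathrm{U}(N)$. By (b) with $\ell = N^{-1/2}$, each has measure at most $e^{-N^2/48}$. Hence $| X_N | \geq e^{N^2/48}$.

Fix an integer $n \geq 48 c$. By (iii), we can assign to each $\pi$ a tuple $(w_{1,\pi}, \ldots, w_{n,\pi}) \in X_{d_\pi}^n$ in such a way that distinct representations receive distinct tuples. Let $w_i := (w_{i,\pi})_\pi$ and
\[
  T := \prod_{i=1}^n Q \, \frac{1 + w_i \otimes \overline{w_i}}{2} \, Q \in M \wT M .
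\]
By (\ref{omega}), the blocks of $T$ vanish for $d_\pi \neq d_\sigma$. For $d_\pi = d_\sigma$, they are $t_{\pi,\sigma} P_{d_\pi}$ with
\[
  t_{\pi,\sigma} = \prod_{i=1}^n \frac{1 + \tr(w_{i,\pi} w_{i,\sigma}^\ast)}{2}.
\]
Thus $t_{\pi,\pi} = 1$. If $\pi \neq \sigma$, one of the traces has real part at most $\frac{1}{2}$, so $| t_{\pi,\sigma} | \leq \sqrt{3}/2$. Therefore $T^k \to \Gamma p_G$ in norm.
\end{proof}

\begin{corollary} \label{counter}
Let $G$ be one of the metrizable compact groups
\[
  \prod_{m \geq 2} \mathrm{PSU}(m)^{2^{m^3}} \qquad\text{and}\qquad \prod_{p \geq 5 \text{ prime}} \mathrm{SL}_2(\mathbb{F}_p)^{2^p} .
\]
Then $p_G \in \CAP(\hat G) \setminus C^\ast_\delta(G)$. In particular, $\Gamma$ does not map $\CAP(\hat G)$ into $\CAP(\hat G) \wT \CAP(\hat G)$, and the three factors in Theorem {\rm \ref{three}} cannot be replaced by two.
\end{corollary}
\begin{proof}
The non-trivial irreducible representations of the factors have dimension at least two. So an irreducible representation of $G$ of dimension $N$ is a tensor product of at most $\log_2 N$ of them, each of dimension at most $N$.

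A non-trivial irreducible representation of $\mathrm{PSU}(m)$ has every root among its weights, so its dimension is at least $m(m-1) \geq m^2/2$. If the dimension is at most $N$, then the $m-1$ coordinates of the highest weight are less than $N$. For the first group, each tensor factor can therefore be chosen in at most
\[
  \sum_{m \leq \sqrt{2N}} 2^{m^3} N^{m-1} = e^{O(N^{3/2})}
\]
ways. The group $\mathrm{SL}_2(\mathbb{F}_p)$ has fewer than $p^3$ irreducible representations, and the non-trivial ones have dimension at least $(p-1)/2$. For the second group, this leaves $e^{O(N)}$ choices. In both cases, $r_N(G) \leq e^{O(N^{3/2} \log N)}$, and $p_G \in \CAP(\hat G)$ by Theorem \ref{growth}.

Assume that $\| p_G - \sum_{j=1}^n \alpha_j \lambda(g_j) \| \leq \frac{1}{4}$. The trivial representation shows that $| \sum_j \alpha_j | \geq \frac{3}{4}$. Choose $\delta > 0$ with $2 \delta \sum_j | \alpha_j | < \frac{1}{2}$. We claim that there are inequivalent irreducible representations $\pi$ and $\sigma$ on the same space with $\| \pi(g_j) - \sigma(g_j) \| \leq 2 \delta$ for all $j$.

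For the first group, take $m$ with $2^{m^3} > (1 + 2/\delta)^{2nm^2}$, and lift the coordinates of the $g_j$ to $\mathrm{SU}(m)$. By a volume comparison in $M_m^n$, there are two copies of $\mathrm{PSU}(m)$ in which these lifts differ by at most $\delta$ for every $j$. Let $\pi$ and $\sigma$ be the adjoint representations of these two copies. For the second group, take $p$ with $2^p > p^{3n}$. Then there are two copies of $\mathrm{SL}_2(\mathbb{F}_p)$ in which each $g_j$ has the same coordinate, and we use the same non-trivial irreducible representation on both.

Since $\pi \otimes \bar\sigma$ has no non-zero invariant vectors, it annihilates $p_G$. By (\ref{omega}), $| \sum_j \alpha_j \tr(\pi(g_j) \sigma(g_j)^\ast) | \leq \frac{1}{4}$. Each of these traces is within $2\delta$ of $1$, so $| \sum_j \alpha_j | < \frac{3}{4}$. This is a contradiction. The remaining claims follow from Corollary \ref{largest} and from $\Gamma p_G \in M \wT M$.
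\end{proof}

\begin{rems}
\begin{enumerate}
\item We have not proved Theorem \ref{main} for arbitrary Kac algebras. Finiteness or co-commutativity enters only through Propositions \ref{cocomm} and \ref{finite}, so the theorem holds whenever an invariant mean and a map as in (\ref{mu}) exist.
\item The groups in Corollary \ref{counter} are not Lie groups. We do not know whether $\CAP(\hat G) = C^\ast_\delta(G)$ for $G = \mathrm{SU}(2)$.
\end{enumerate}
\end{rems}

\begin{thebibliography}{Run2}
\small
\bibitem[BG]{BG} J.~Bourgain and A.~Gamburd, On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$. \textit{Invent.\ Math.}\ \textbf{171} (2008), 83--121.
\bibitem[BDS]{BDS} M.~Brannan, M.~Daws, and E.~Samei, Completely bounded representations of convolution algebras of locally compact quantum groups. \textit{M\"unster J.\ Math.}\ \textbf{6} (2013), 445--482.
\bibitem[Choi]{Choi} Y.~Choi, \textit{AP, WAP, CAP and ITAP}. Seminar abstract, University of Glasgow, May 17, 2016.
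\bibitem[Chou]{Chou} C.~Chou, Almost periodic operators in $\VN(G)$. \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{317} (1990), 229--253.
\bibitem[CLR]{CLR} C.~Chou, A.~T.-M.~Lau, and J.~Rosenblatt, Approximation of compact operators by sums of translations. \textit{Illinois J.\ Math.}\ \textbf{29} (1985), 340--350.
\bibitem[DD]{DD} B.~Das and M.~Daws, Quantum Eberlein compactifications and invariant means. \textit{Indiana Univ.\ Math.\ J.}\ \textbf{65} (2016), 307--352.
\bibitem[Daw]{Daw} M.~Daws, Remarks on the quantum Bohr compactification. \textit{Illinois J.\ Math.}\ \textbf{57} (2013), 1131--1171.
\bibitem[DR]{DR} C.~F.~Dunkl and D.~E.~Ramirez, Weakly almost periodic functionals on the Fourier algebra. \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{185} (1973), 501--514.
\bibitem[ER]{ER} E.~G.~Effros and Z.-J.~Ruan, \textit{Operator Spaces}. Clarendon Press, 2000.
\bibitem[ES]{ES} M.~Enock and J.-M.~Schwartz, \textit{Kac Algebras and Duality of Locally Compact Groups}. Springer, 1992.
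\bibitem[Eym]{Eym} P.~Eymard, L'alg\`ebre de Fourier d'un groupe localement compact. \textit{Bull.\ Soc.\ Math.\ France} \textbf{92} (1964), 181--236.
\bibitem[FEK]{FEK} R.~Faal, H.~R.~Ebrahimi Vishki, and A.~A.~Khosravi, Invariant mean on weakly almost periodic functionals over a Hopf--von Neumann algebra. arXiv:2611.00431.
\bibitem[HRV]{HRV} P.~de la Harpe, A.~G.~Robertson, and A.~Valette, On the spectrum of the sum of generators of a finitely generated group. \textit{Israel J.\ Math.}\ \textbf{81} (1993), 65--96.
\bibitem[KV]{KV} J.~Kustermans and S.~Vaes, Locally compact quantum groups in the von Neumann algebraic setting. \textit{Math.\ Scand.}\ \textbf{92} (2003), 68--92.
\bibitem[MM]{MM} E.~S.~Meckes and M.~W.~Meckes, Spectral measures of powers of random matrices. \textit{Electron.\ Commun.\ Probab.}\ \textbf{18} (2013), no.~78.
\bibitem[Pis]{Pis} G.~Pisier, Quantum expanders and growth of group representations. \textit{Ann.\ Fac.\ Sci.\ Toulouse Math.}\ \textbf{26} (2017), 451--462.
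\bibitem[Rin]{Rin} H.~Rindler, On weak containment properties. \textit{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{114} (1992), 561--563.
\bibitem[Run1]{Run1} V.~Runde, Completely almost periodic functionals. arXiv:1011.4270.
\bibitem[Run2]{Run2} V.~Runde, Factorization of completely bounded maps through reflexive operator spaces with applications to weak almost periodicity. arXiv:1104.3812.
\bibitem[So{\l}]{Sol} P.~M.~So{\l}tan, Quantum Bohr compactification. \textit{Illinois J.\ Math.}\ \textbf{49} (2005), 1245--1270.
\bibitem[Wor]{Wor} S.~L.~Woronowicz, Compact quantum groups. In: \textit{Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998, pp.~845--884.
\end{thebibliography}
\end{document}
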